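# Catalysed coalescence and creation of light condensates from radiation in cubic-quintic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that light condensates of any size can be excited dynamically in the two-dimensional cubic-quintic Schrödinger equation. Any beam above the Townes power, for instance any collection of filaments, can be converted into the single soliton of the same power. It suffices to add a suitable speckle field, of large power but arbitrarily low input intensity, and a correction of arbitrarily small power. The conversion takes an arbitrarily short distance and is permanent, and the speckle emerges unchanged. We also prove that every fundamental soliton can be created from pure radiation. Both processes are stable under small perturbations of the input.

## I. Introduction

Media with a focusing cubic and a defocusing quintic nonlinearity support flat-top beams that behave like liquid drops [1]. Spatial solitons sustained by this competition have been observed in carbon disulfide [2]. Novoa *et al.* [3] proposed exciting such *light condensates* indirectly, by seeding the filamentation of a broad beam and letting the filaments coalesce. In their simulation, a small part of the beam relaxes to a profile close to the soliton with propagation constant 0.173.

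Later work on coalescence has also relied on simulations. Grids of solitons were made to merge in a related model [4]. Alotaibi *et al.* [5] recently found mergers of two flat-top solitons that retain about 98% of the power, and left open a dynamical theory of permanent coalescence.

The rigorous theory describes the possible end states. The fundamental solitons are unique and orbitally stable [6–8], and all finite-energy beams up to the Townes power scatter [6,9]. In three dimensions there are solutions that scatter in one direction and converge to a soliton in the other [10,11], but that soliton is unstable and the solutions are exceptional. Soliton numbers can be changed by external driving [12], and kink creation from waves has been simulated [13]. We know of no proof that a stable soliton of the undriven cubic-quintic equation can form from radiation or by coalescence.

We establish three results.

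1. Every beam above the Townes power can be condensed into one soliton carrying all of its power, with a speckle field acting as a catalyst (Theorem 1).
2. Every fundamental soliton arises from a purely dispersive incoming wave (Theorem 2).
3. In both cases a condensate forms, and persists forever, for an open set of inputs (Theorem 3).

The mechanism is cross-phase modulation. A wide-angle speckle launched with the beam crosses it inside the medium, where it acts as a programmable refractive index. We prove that this description becomes exact in a suitable limit, so that methods of control theory apply to an equation with no external control.

Several tools are borrowed. Steering by phase masks and transport maps is due to Duca and Nersesyan [14] and Beauchard and Pozzoli [15]; see [16] for nonlinear versions. Splitting off a random free wave follows Bourgain [17], and solving backward from infinity follows Merle and Bourgain–Wang [18].

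## II. Physical model

We use the reduced equation of Ref. [3], writing $t$ for the propagation distance and $x\in\mathbb R^2$ for the transverse position:

$$i\partial_tu+\Delta u+F(u)=0,\qquad F(u)=(|u|^2-|u|^4)u.\tag{1}$$

It conserves the power $P(u)=\|u\|_2^2$ and the energy $E(u)=\int(\frac12|\nabla u|^2-\frac14|u|^4+\frac16|u|^6)$. It is globally well posed in $H^k$ for $k\ge1$, in $\Sigma^k=H^k\cap\langle x\rangle^{-k}L^2$, and in the Schwartz space $\mathcal S$ [6,19]. Here $\langle x\rangle=(1+|x|^2)^{1/2}$. We write $U(t)=e^{it\Delta}$ and call $U(t)f$ a *free wave*.

**Solitons.** For each $\gamma\in(0,3/16)$ there is a unique solution $S(t)=e^{i\gamma t}Q$ with $Q$ positive, radial and decaying, and it is nondegenerate. Its power tends to the Townes value $P_T$ as $\gamma\to0$. As $\gamma\to3/16$, the power diverges and $Q$ becomes flat-topped [7, Theorems 2–4]. Moreover $dP(Q)/d\gamma>0$. This was proved near both ends in [7], and for all $\gamma$ in [8, Theorem 1.1].

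Weinstein's theory [20] therefore applies, and we use two of its consequences. First, let $d(y)$ be the $H^1$ distance from $y$ to the set of translates and phase rotations of $Q$. When $d(y)$ is small,

$$d(y)^2\lesssim|E(y)-E(Q)|+|P(y)-P(Q)|.\tag{2}$$

Second, let $\mathcal L=i(\Delta-\gamma+F'(Q))$, where $F'$ is the real derivative. Its generalized kernel is spanned by $iQ,\partial_\gamma Q,\partial_jQ,ix_jQ$. The symplectic projection $\Pi$ onto this space commutes with $\mathcal L$ and satisfies $\mathcal L^2\Pi=0$. The group $e^{t\mathcal L}(1-\Pi)$ is uniformly bounded on $H^1$. This bound extends to $H^{-1}$ by duality and to $H^3$ by commuting with $\mathcal L$. By interpolation,

$$\|(e^{t\mathcal L}-t\mathcal L\Pi)f\|_{H^j}\lesssim\|f\|_{H^j}\quad(j=0,2),\qquad\|\mathcal L\Pi f\|_{H^2}\lesssim\|pf\|_1.\tag{3}$$

Here $p=e^{-c\langle x\rangle}$, with $c>0$ so small that the functions spanning the generalized kernel, and their derivatives, are $O(p^2)$.

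**Norms.** The speckle will have large power and high spatial frequency, so we need estimates that depend on neither. On an interval of $t$, set

$$\|a\|_Y=\|\langle t\rangle^{1/2}a\|_{L^{12}_tL^6_x},\qquad\|a\|_X=\|a\|_Y+\|a\|_{L^\infty_tL^2_x},\qquad\|G\|_N=\|\langle t\rangle^{2/3}G\|_{L^{12/5}_tL^{6/5}_x}.$$

Define $\mathcal DG(t)=-i\int_t^\infty U(t-s)G(s)\,ds$. Then

$$\|\mathcal DG\|_{X(\mathbb R)}\lesssim\|G\|_{N(\mathbb R)},\qquad\|F(a)-F(b)\|_N\lesssim(A^2+A^4)\|a-b\|_X,\tag{4}$$

where $A=\|a\|_Y+\|b\|_Y$.

Indeed, $N$ embeds in $L^1_tL^{6/5}_x\cap L^{3/2}_tL^{6/5}_x$, so the $L^2$ part of the first bound is a Strichartz estimate [19]. For the $Y$ part, use $\|U(t)\|_{L^{6/5}\to L^6}\lesssim|t|^{-2/3}$, the Hardy–Littlewood–Sobolev inequality, and

$$\langle t\rangle^{1/2}|t-s|^{-2/3}\lesssim\langle s\rangle^{1/2}|t-s|^{-2/3}+\langle t\rangle^{-1/6}.$$

The second bound follows from $\|a^2r\|_{6/5}\le\|a\|_6^2\|r\|_2$, $\|a^4r\|_{6/5}\le\|a\|_6^4\|r\|_6$, and Hölder's inequality in $t$.

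**Lemma 1.** *Let $u,\tilde u\in X(I)$ satisfy $\|\tilde u\|_Y\le A$ and*

$$u-\tilde u=h+\mathcal D[1_I(F(u)-F(\tilde u))]\quad\text{on }I.$$

*If $\|h\|_X$ is small enough in terms of $A$, then $\|u-\tilde u\|_X+\|F(u)-F(\tilde u)\|_N\le C(A)\|h\|_X$.*

*Proof.* Divide $I$ into $C(A)$ intervals on which $\|\tilde u\|_Y$ is below a small absolute constant. On the rightmost one, (4) and a continuity argument for $\|u-\tilde u\|_Y$ give $\|u-\tilde u\|_X\le2\|h\|_X$. By (4), the nonlinear term from this interval contributes $O(\|h\|_X)$ on the others. Absorb it in $h$ and repeat. ∎

**Lemma 2.** *Let $u$ solve (1) with $\|u\|_{Y(I)}\le A$. Take $\Gamma=\nabla$ if $u$ is an $H^k$ solution, or $\Gamma=J:=x+2it\nabla$ if it is a $\Sigma^k$ solution. Then*

$$\sup_I\|\Gamma^ku\|_2+\|\Gamma^kF(u)\|_{L^{3/2}_tL^{6/5}_x}\le C(A,k)\inf_I\|\Gamma^ku\|_2.$$

*Proof.* The Leibniz rule and the Gagliardo–Nirenberg inequality give

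$$\|\Gamma^kF(u)\|_{6/5}\lesssim\|u\|_6^2\|\Gamma^ku\|_2+\|u\|_6^4\|\Gamma^ku\|_6.$$

For $J$, use $J=e^{i|x|^2/4t}(2it\nabla)e^{-i|x|^2/4t}$ and gauge invariance. Both operators commute with $i\partial_t+\Delta$, and $Y\subset L^3_tL^6_x$. Now apply the Strichartz estimate in $L^\infty_tL^2_x\cap L^3_tL^6_x$ on intervals where $\|u\|_Y$ is small. ∎

## III. Averaging analysis of speckle fields

If $\zeta$ is a circular complex Gaussian variable with $\mathbb E|\zeta|^2=\sigma$, then

$$F_\sigma(v):=\mathbb EF(v+\zeta)=(2\sigma-6\sigma^2)v+(1-6\sigma)|v|^2v-|v|^4v.$$

This suggests that a beam crossed by a speckle of mean intensity $\sigma(t,x)$ obeys

$$i\partial_tv+\Delta v+F_\sigma(v)=0.\tag{5}$$

A wide-angle speckle travels along straight transverse rays, which restricts the available intensities. We call $\sigma$ *admissible* on $(0,\ell)$ if

$$\sigma(t,x)=\int_{\mathbb S^1}\beta(t,e,x\cdot e^\perp)^2\,de\tag{6}$$

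for some real $\beta\in C_c^\infty((0,\ell)\times\mathbb S^1\times\mathbb R)$. Such a $\sigma$ is bounded with all its derivatives. Gronwall's inequality then controls the energy of (5), which is therefore globally well posed in $\mathcal S$.

Throughout we fix $K=133$.

**Proposition 1.** *Let $\sigma$ be admissible and $v\in C([0,\ell];\mathcal S)$. For every $V\ge10$ there is a Schwartz free wave $z$, with spectrum in $V\le|\xi|\le4V$, such that*

*(a) $\|z(0)\|_\infty\lesssim V^{-1/10}$ and $\|\langle x/V\rangle^Kz(0)\|_2\lesssim V^{1/2}$;*

*(b) $\|z\|_{Y(0,\ell)}\lesssim1$, and $\|\mathcal D[1_{(0,\ell)}(F(v+z)-F_\sigma(v))]\|_{X(\mathbb R)}\to0$ as $V\to\infty$;*

*(c) $\|z\|_{Y(I)}+\|\mathcal D[1_IF(z)]\|_{X(\mathbb R)}\lesssim V^{-1/20}$ for $I=(-\infty,0)$ and $I=(\ell,\infty)$.*

*The constants do not depend on $V$.*

*Proof. Construction.* Choose real $q\in C_c^\infty(\mathbb R)$ and $q_1\in C_c^\infty(2,3)$ with $\int q^2=1$ and $\int q_1^2=2$. For $k\in\mathbb R^2$ and $e=k/|k|$, put

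$$\phi_{s,k}(x)=q_1(|k|)\,\beta(s,e,x\cdot e^\perp)\,q(x\cdot e).$$

Let $\phi^V_{s,k}=\psi(-i\nabla/V)\phi_{s,k}$, where $\psi$ is smooth, supported in $|\xi|\le1/2$, and equal to 1 near 0. These functions are bounded in $\mathcal S$ and converge there to $\phi_{s,k}$, uniformly in $s$ and $k$. With $W$ a complex white noise, define

$$z(t)=V^{1/2}\iint U(t-s)\big[e^{iVk\cdot x}\phi^V_{s,k}\big]\,dW(s,k).$$

This is a circular Gaussian free wave with the stated spectrum. All its $\Sigma^m$ norms have finite second moments, so it is almost surely Schwartz.

*Mean intensity.* By Galilean invariance,

$$\sigma_V(t,x):=\mathbb E|z(t,x)|^2=V\iint|U(t-s)\phi^V_{s,k}|^2\big(x-2Vk(t-s)\big)\,ds\,dk.$$

Hence $\int\sigma_V\,dx\lesssim V$ and $\int\langle x/V\rangle^{2K}\sigma_V(0,x)\,dx\lesssim V$.

For $0\le t\le\ell$, substitute $\tau=V(t-s)$. The integrand is $O(\langle x-2k\tau\rangle^{-10})$, so

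$$\sigma_V\lesssim\int_{\mathbb S^1}\langle x\cdot e^\perp\rangle^{-9}de\lesssim\langle x\rangle^{-1}.$$

By dominated convergence, $\sigma_V(t,x)\to\iint|\phi_{t,k}(x-2k\tau)|^2d\tau\,dk=\sigma(t,x)$.

For $t\notin(0,\ell)$ we have $|t-s|\gtrsim\langle t\rangle$ on the support of $\beta$. Use $|U(\tau)\phi^V_{s,k}|^2(y)\lesssim\langle\tau\rangle^{-2}\langle y/\langle\tau\rangle\rangle^{-10}$ and integrate in $k$. This gives

$$\sigma_V(t,x)\lesssim V^{-1}\langle t\rangle^{-2}\qquad(t\notin(0,\ell)).\tag{7}$$

Combine these bounds with $\int\sigma_V\lesssim V$, splitting the integral at $|x|=V$ when $t\in(0,\ell)$. For all $t$ we obtain

$$\int\sigma_V^3\lesssim\langle t\rangle^{-4},\qquad\int\sigma_V^2\lesssim V^{1/5}\langle t\rangle^{-2},\qquad\int\sigma_V^{9/5}\lesssim V^{1/5}\langle t\rangle^{-8/5}.\tag{8}$$

*Covariance.* The inner product of a packet with $g\in L^2$ is at most $C\int\langle\xi-Vk\rangle^{-3}|\hat g(\xi)|\,d\xi$. By Young's inequality, its square has integral $O(V^{-2}\|g\|_2^2)$ in $k$. Thus

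$$\mathbb E|\langle z(t),g\rangle|^2\lesssim V^{-1}\|g\|_2^2.\tag{9}$$

*Fluctuations.* Extend $v$ by zero outside $[0,\ell]$ and let $\mathcal R=F(v+z)-F_{\sigma_V}(v)$. This field has mean zero. Since $v$ and $\sigma_V$ are bounded, $(\mathbb E|\mathcal R|^2)^{1/2}\lesssim|v|+\sigma_V^{3/2}$. Writing $\omega$ for the random variable, (8) gives

$$\mathbb E\|\mathcal R(s)\|_2^2\lesssim\langle s\rangle^{-4},\qquad\|\mathcal R(s)\|_{L^{6/5}_{\omega,x}}\lesssim V^{1/6}\langle s\rangle^{-4/3}.\tag{10}$$

We use two standard facts about Gaussian measures [21]. The variance of a functional is bounded by the mean square of its gradient (the Poincaré inequality). Also, all $L^m_\omega$ norms with $2\le m<\infty$ are equivalent on polynomials of bounded degree.

The kernel of $U(\tau)$ has modulus $1/(4\pi|\tau|)$. The Poincaré inequality, the chain rule, (9) and (8) therefore give, for each $x$,

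$$\mathbb E|U(\tau)\mathcal R(s)(x)|^2\lesssim V^{-1}\tau^{-2}\,\mathbb E\|F'(v+z)(s)\|_2^2\lesssim V^{-4/5}\tau^{-2}\langle s\rangle^{-2}.$$

By unitarity and (10), the integral of the left side over $x$ is $O(\langle s\rangle^{-4})$. Since $\mathcal R$ has degree five in the noise, the sixth moment is bounded by a constant times the cube of the second. Hence

$$\|U(\tau)\mathcal R(s)\|_{L^6_{\omega,x}}\lesssim V^{-4/15}|\tau|^{-2/3}\langle s\rangle^{-4/3}.$$

Let $D=\mathcal D[1_I\mathcal R]$, where $I$ is any interval. Integrating in $s$ gives $\|D(t)\|_{L^6_{\omega,x}}\lesssim V^{-4/15}\langle t\rangle^{-2/3}$. By Minkowski's inequality and the equivalence of moments, the same bound holds in $L^{12}_\omega L^6_x$. Therefore

$$(\mathbb E\|D\|_Y^{12})^{1/12}\lesssim V^{-4/15}.$$

Moreover $|\partial_t\|D\|_2^2|\le2\|\mathcal R\|_{6/5}\|D\|_6$ and $D(+\infty)=0$, so

$$\mathbb E\sup_t\|D(t)\|_2^2\lesssim V^{1/6-4/15}=V^{-1/10}.$$

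*Choice of a realization.* In the same way, $\mathbb E\|z\|_{Y(I)}^{12}\lesssim\int_I\langle t\rangle^6(\int\sigma_V^3)^2dt$. This is $O(1)$ for $I=(0,\ell)$, and $O(V^{-2})$ for the two half-lines by (7). Bernstein's inequality and (7) give

$$\mathbb E\|z(0)\|_\infty^{10}\lesssim V^2\int\sigma_V(0,x)^5dx\lesssim V^{-1}.$$

Finally, $F_{\sigma_V}(v)\to F_\sigma(v)$ in $N(0,\ell)$ by dominated convergence. By Markov's inequality and (4), all the required bounds hold together with probability at least $1/2$, if their constants are large enough. ∎

We next show that admissible intensities suffice to reshape a beam. Call a real smooth function *tame* if all its derivatives grow at most polynomially. A *regular beam* is a function $ae^{i\theta}$ with $a\in\mathcal S$ positive and $\theta$ tame. Regular beams of a given power are $L^2$-dense among all beams of that power, as one sees by approximating the modulus in $L^2$ and the phase almost everywhere.

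**Proposition 2.** *Let $f$ be a regular beam with $P(f)=P(Q)$, and let $\ell>0$. For every neighbourhood of $f$ in $\mathcal S$, there are an admissible $\sigma$ and a solution $v$ of (5) with $v(0)$ in that neighbourhood and $v(\ell)=S(\ell)$.*

*Proof.* We follow the scheme of [14–16]. For $g,g'\in\mathcal S$, write $g\rightsquigarrow g'$ if (5) can take $g$ into any $\mathcal S$-neighbourhood of $g'$, over an arbitrarily short distance, with admissible $\sigma$. This relation is closed in $g'$. It is transitive because the flow is continuous and admissible intensities can be concatenated.

We twice use the following fact. Consider

$$\partial_sa+b\cdot\nabla a+b_0a=i\tau\Delta a+\tau^{1/2}\mathcal P(a,\bar a),\qquad a(0)=g,\quad0\le s\le1.\tag{11}$$

Here $b$ is real, with bounded spatial derivatives of all positive orders. The function $b_0$ and the coefficients of the polynomial $\mathcal P$ are uniformly bounded with all spatial derivatives, and $\mathcal P(0,0)=0$. Then, as $\tau\to0$, the solution converges in $\mathcal S$ to the solution with $\tau=0$. Indeed, $i\tau\Delta$ is skew-adjoint, so the usual energy estimates bound $a$ in each $\Sigma^m$ uniformly for small $\tau$. The $L^2$ estimate for the difference gives $O(\tau^{1/2})$, and interpolation finishes the argument.

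*Step 1: $g\rightsquigarrow e^{i\theta}g$ for tame $\theta$.* By cutting off $\theta$ we may assume $\theta\in C_c^\infty$. Take $\kappa$ large with $6\kappa^2\in2\pi\mathbb Z$, and let $h=(\kappa^2-\theta/6)^{1/2}-\kappa\in C_c^\infty$. Fourier inversion in polar coordinates gives

$$h(x)=\int_{\mathbb S^1}H(e,x\cdot e^\perp)\,de,\qquad H(e,y)=(2\pi)^{-2}\,\mathrm{Re}\int_0^\infty\hat h(\rho e^\perp)e^{i\rho y}\rho\,d\rho.$$

The function $H$ is smooth with bounded derivatives, and $\sup|H|=O(1/\kappa)$. Hence $\kappa/2\pi+H$ is bounded below by a positive constant. Let $\chi$ be a cutoff equal to 1 on $[-1,1]$, and put

$$n_R(x)=\int_{\mathbb S^1}\chi(x\cdot e^\perp/R)^2\big(\kappa/2\pi+H(e,x\cdot e^\perp)\big)\,de.$$

Then $n_R=\kappa+h$ on $|x|\le R$, and each derivative of $n_R$ is bounded uniformly in $R\ge1$.

Choose a real $\alpha\in C_c^\infty(0,1)$ with $\int\alpha^4=1$. The intensity $\sigma=\tau^{-1/2}\alpha(t/\tau)^2n_R(x)$ is admissible on $(0,\tau)$. In the variable $s=t/\tau$, Eq. (5) has the form (11) with $b=0$ and $b_0=6i\alpha^4n_R^2$. Thus $g\rightsquigarrow e^{-6in_R^2}g$. The multiplier equals $e^{i\theta}$ on $|x|\le R$, and we let $R\to\infty$.

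*Step 2: gradient maps.* For an orientation-preserving diffeomorphism $\Psi$, put $T_\Psi g=(\det D\Psi^{-1})^{1/2}\,g\circ\Psi^{-1}$. Let $\Phi$ be smooth and uniformly convex, with bounded derivatives of order at least two. We claim that $g\rightsquigarrow T_{\nabla\Phi}g$.

The maps $x\mapsto(1-s)x+s\nabla\Phi(x)$ are diffeomorphisms for $0\le s\le1$. They are the characteristics of

$$\partial_s\varphi+|\nabla\varphi|^2=0,\qquad\varphi(0)=\tfrac12\Phi-\tfrac14|x|^2.$$

So $\varphi$ is smooth on $[0,1]$, with bounded spatial derivatives of order at least two. Set $\sigma=0$ and $v(\tau s)=e^{i\varphi(s)/\tau}a(s)$. Then $a$ solves (11) with $b=2\nabla\varphi$ and $b_0=\Delta\varphi$, so $a(1)\to T_{\nabla\Phi}g$. For fixed small $\tau$, Step 1 imprints the initial phase and removes the final one. This proves the claim.

*Step 3: general flows.* Let $\Psi(x)=(x_1,x_2+b(x))$, where $b\in C_c^\infty$ and $1+\partial_2b>0$. We approximate $\Psi$ by an anisotropic rescaling, in the spirit of [22]. Put

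$$h=\int_{-\infty}^{x_2}b\,dx_2,\qquad L=\mathrm{diag}(\lambda,1),\qquad\Phi(y)=\tfrac12|y|^2+h(L^{-1}y).$$

For large $\lambda$, the maps $L$, $L^{-1}$ and $\nabla\Phi$ are covered by Step 2. As $\lambda\to\infty$,

$$L^{-1}\nabla\Phi(Lx)=x+(\lambda^{-2}\partial_1h,\,b)\longrightarrow\Psi(x)$$

uniformly with all derivatives. Hence $g\rightsquigarrow T_\Psi g$, and the same holds with the coordinates exchanged.

A compactly supported diffeomorphism that is $C^1$-close to the identity is a composition of two such maps, obtained by changing one coordinate at a time. Subdividing a flow, we conclude that $g\rightsquigarrow T_\Psi g$ whenever $\Psi$ is the flow of a smooth, compactly supported, possibly nonautonomous vector field.

*Step 4: conclusion.* Write $f=ae^{i\theta}$. Let $\chi_R=\chi(|x|/R)$, with $0\le\chi\le1$, and put $a_R=c_R\chi_Ra+(1-\chi_R)Q$. Choose $c_R\to1$ so that $P(a_R)=P(Q)$. Then $a_R>0$ and $a_R\to a$ in $\mathcal S$.

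The function $Q^2-a_R^2$ is smooth and compactly supported, with zero integral. It therefore equals $\mathrm{div}\,Z$ for some $Z\in C_c^\infty$. As in Moser's theorem [23], the flow of $Z/((1-s)Q^2+sa_R^2)$ carries the density $Q^2$ to $a_R^2$. Steps 3 and 1 give $Q\rightsquigarrow a\rightsquigarrow\bar f$.

Let $\tilde v$ go from $Q$ to a point near $\bar f$ over a small distance $\tau<\ell$. Then $v(t)=e^{i\gamma\tau}\overline{\tilde v(\tau-t)}$ solves (5) with the reversed intensity. It starts near $f$ and ends at $S(\tau)$. Continue it by $S$, with $\sigma=0$, up to $t=\ell$. ∎

## IV. Liquid light solitons arising by catalysed coalescence

We now return to the unmodified equation (1). Fix any $\gamma\in(0,3/16)$ and its soliton $Q$. Recall that $P(Q)$ takes every value above $P_T$.

**Theorem 1 (complete coalescence).** *Let $f\in L^2$ with $P(f)=P(Q)$, and let $\ell,\varepsilon>0$. There are a Schwartz free wave $z$ and a global $H^2$ solution $u$ of (1) such that*

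*(i) $\|z(0)\|_\infty<\varepsilon$, and the spectrum of $z$ lies in $|\xi|>1/\varepsilon$;*

*(ii) $\|u(0)-z(0)-f\|_2<\varepsilon$;*

*(iii) $\|u(t)-z(t)-e^{i\gamma t}Q\|_2<\varepsilon$ for all $t\ge\ell$;*

*(iv) $\|u(t)-z(t)-e^{i\gamma t}Q\|_{H^2}\to0$ as $t\to+\infty$.*

The same free wave appears at the input and at the output, and in this sense it is a catalyst. The beam $f$ may consist of any number of filaments, with arbitrary positions, tilts and phases.

**Theorem 2 (creation from radiation).** *There are $u_-\in H^2$, a Schwartz free wave $z$ and a global solution $u$ of (1) such that*

$$\lim_{t\to-\infty}\|u(t)-U(t)u_-\|_{H^2}=0,\qquad\lim_{t\to+\infty}\|u(t)-z(t)-e^{i\gamma t}Q\|_{H^2}=0.$$

In particular $\|u(t)\|_\infty\to0$ as $t\to-\infty$, so inputs of arbitrarily low peak intensity produce condensates of any size. The reversed solution $\bar u(-t)$ describes the complete evaporation of a stable soliton.

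**Theorem 3 (robustness).** *Let $u$ and $z$ be those constructed for Theorem 1 or 2, and let $\delta>0$. There are $T$ and an $H^1$-neighbourhood of $u(0)$ such that every solution $\tilde u$ starting there satisfies*

$$d(\tilde u(t)-z(t))<\delta\quad\text{for all }t\ge T.$$

*In the case of Theorem 2, all these solutions also scatter in $H^1$ as $t\to-\infty$.*

We first construct the solution beyond the interaction region, with bounds that are uniform in $V$.

**Lemma 3.** *Let $z$ be as in Proposition 1, with $V$ large. There is a global $H^2$ solution $u$ satisfying (iv). With $G=1_{(\ell,\infty)}(F(u)-F(S))$, it obeys*

$$u-z-S=\mathcal DG\quad(t\ge\ell),\qquad\|\mathcal DG\|_{X(\mathbb R)}\lesssim V^{-1/40}.$$

*Proof. The speckle alone.* The usual contraction for the wave operator [19] gives a global solution $w$ of (1) with $U(-t)w(t)\to z(0)$ in $\Sigma^K$ as $t\to+\infty$. It satisfies $\|w(t)\|_{W^{2,\infty}}\le C_V/t$ for $t\ge\ell$, so it belongs to $X(\ell,\infty)$. On $(\ell,\infty)$, Lemma 1 and Proposition 1(c) give

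$$\|w\|_Y+\|F(w)-F(z)\|_N\lesssim V^{-1/20}.\tag{12}$$

Put $\Lambda=J/V$. Lemma 2 and Proposition 1(a) give $\|\Lambda^kw(t)\|_2\lesssim V^{1/2}$ for $k\le K$ and $t\ge\ell$.

We show that $w$ leaves the soliton rapidly. Take cutoffs $\chi_j$ supported in the unit disc and equal to 1 on the disc of radius $1/2$, with $\chi_{j-1}=1$ near the support of $\chi_j$. Evaluate them at $x/(Vt)$ and let $M_j=V^{-1/2}\|\chi_jw\|_2$. Local conservation of power gives

$$\frac d{dt}\|\chi_jw\|_2^2=-t^{-2}\int(\nabla\chi_j^2)\Big(\frac x{Vt}\Big)\cdot\mathrm{Re}(\bar w\Lambda w)\,dx.$$

Apply $\|\Lambda g\|_2\lesssim\|g\|_2^{1-1/K}\|\Lambda^Kg\|_2^{1/K}$ to $g=\chi_{j-1}w$. This yields

$$|M_j'|\lesssim t^{-2}M_{j-1}^{1-1/K}.$$

Also $M_j(+\infty)=0$, because the group speeds of $z$ are at least $2V$. By induction $M_j\lesssim t^{-e_j}$, where $e_0=0$ and $e_j=1+(1-1/K)e_{j-1}$. Since $e_j\to K=133$, finitely many steps give

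$$\|pw(t)\|_2\lesssim V^{1/2}t^{-132}.\tag{13}$$

Let $I_m=[\ell+m-1,\ell+m]$ for $m\ge1$. For $j=1,4$, Hölder's inequality gives $\|p|w|^j\|_{6/5}\lesssim\|pw\|_2^{1/22}\|w\|_6^{j-1/22}$. With (12) and (13), this yields

$$g_m:=\|p(|w|+|w|^4)\|_{L^{12/5}(I_m;L^{6/5})}\lesssim V^{-1/40}m^{-6}.\tag{14}$$

*Existence for fixed $V$.* Write $u=S+w+r$. Then $(i\partial_t+\Delta)r+F'(S)r+B=0$, where

$$B=F(S+w+r)-F(S)-F(w)-F'(S)r.$$

We solve this in the form

$$r(t)=-e^{i\gamma t}\int_t^\infty e^{(t-s)\mathcal L}\big(ie^{-i\gamma s}B(s)\big)\,ds.\tag{15}$$

Every monomial of $B$ contains both $S$ and $w$, or two factors $w$ and one $r$, or two factors $r$, counting conjugates. Interpolating (13) with the $H^K$ bound gives $\|pw\|_{H^2}\le C_Vt^{-100}$. Hence, for $\|r\|_{H^2}\le1$,

$$\|B\|_{H^2}\le C_V\big(t^{-100}+t^{-2}\|r\|_{H^2}+\|r\|_{H^2}^2\big),\qquad\|pB\|_1\le C_V\big(t^{-100}+\|r\|_{H^2}^2\big),$$

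with corresponding bounds for differences. By (3), the right side of (15) is $O(t^{-6})$ on the set where $\sup_{t\ge T_V}t^5\|r\|_{H^2}\le1$. It is a contraction there if $T_V$ is large. The resulting $u$ extends globally and satisfies (iv), and (15) remains valid for $t\ge\ell$.

*Uniform bounds.* Inspection of the monomials and Young's inequality give

$$|B|\lesssim p(|w|+|w|^4+|r|^2)+(|w|^2+|w|^4+|r|^2+|r|^4)|r|.$$

On $I_m$, define

$$a_m=\|r\|_{L^\infty L^2},\quad y_m=\|r\|_{L^{12}L^6},\quad\omega_m=\|w\|_{L^{12}L^6},\quad b_m=\|B\|_{L^{12/5}L^{6/5}}.$$

By (12) and Hölder's inequality, $\sum\omega_m^2+\sup m^2\omega_m^4\lesssim V^{-1/10}$. As long as $a_m,y_m\le1$,

$$b_m\lesssim g_m+y_m^2+\omega_m^2a_m+\omega_m^4y_m,\qquad\|pB\|_{L^1(I_m\times\mathbb R^2)}\lesssim g_m+y_m^2.$$

The group $e^{t\mathcal L}$ obeys Strichartz estimates on unit intervals, because $\mathcal L-i\Delta$ is bounded on $L^2$. Use these in (15), together with (3) and $\mathcal L\Pi e^{s\mathcal L}=\mathcal L\Pi$. This gives

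$$a_n\lesssim\sum_{m\ge n}\big[b_m+m(g_m+y_m^2)\big].$$

The formula $r=\mathcal D[F'(S)r+B]$ and the Hardy–Littlewood–Sobolev inequality give

$$y_n\lesssim\sum_{m\ge n}(a_m+b_m).$$

Put $\mu=\sup n^4a_n$ and $\nu=\sup n^3y_n$. By (14),

$$\mu\lesssim\Theta,\qquad\nu\lesssim\mu+\Theta,\qquad\text{where }\Theta=V^{-1/40}+\nu^2+V^{-1/10}(\mu+\nu).$$

The same inequalities hold with all norms restricted to $t\ge T$. The restricted $\mu$ and $\nu$ are continuous in $T$ and tend to zero as $T\to\infty$, because $\|r\|_{H^2}\le t^{-5}$ eventually. A continuity argument down to $T=\ell$ gives $\mu+\nu\lesssim V^{-1/40}$.

Consequently $\|F'(S)r+B\|_N\lesssim\sum m^{2/3}(a_m+b_m)\lesssim V^{-1/40}$. Finally,

$$F(u)-F(S)=F(z)+[F(w)-F(z)]+[F'(S)r+B].$$

The lemma follows from Proposition 1(c), (12) and (4). ∎

**Proof of Theorem 1.** By density we may assume that $f$ is regular. Fix $\sigma$ and $v$ from Proposition 2, with $v(0)$ as close to $f$ in $\mathcal S$ as we wish. Take $z$ from Proposition 1 and $u$ from Lemma 3. For large $V$, statements (i), (iii) and (iv) hold.

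Since $v(\ell)=S(\ell)$, on $[0,\ell]$ we have

$$u-v-z=\mathcal DG+\mathcal D\big[1_{(0,\ell)}(F(v+z)-F_\sigma(v))\big]+\mathcal D\big[1_{(0,\ell)}(F(u)-F(v+z))\big].\tag{16}$$

The first two terms tend to zero in $X(\mathbb R)$ as $V\to\infty$, while $\|v+z\|_{Y(0,\ell)}$ stays bounded. By Lemma 1 and (4), the third term also tends to zero in $X(\mathbb R)$. Evaluating at $t=0$ gives (ii). ∎

For $t\le0$, the right side of (16) equals $U(t)[u(0)-v(0)-z(0)]$. Also, $g\mapsto U(t)g$ is continuous from $\mathcal S$ to $X$. Thus, for regular $f$, the proof gives the stronger statement

$$\|U(t)[u(0)-z(0)-f]\|_{X(-\infty,0)}<\varepsilon.\tag{17}$$

**Proof of Theorem 2.** Following Cazenave and Weissler [24], take the strongly chirped beam $f=e^{-ib|x|^2/4}Q$, which is regular. The lens transformation gives $\|U(t)f\|_6\lesssim(1+b|t|)^{-2/3}$ for $t\le0$. Hence $\eta_b:=\|U(t)f\|_{Y(-\infty,0)}\to0$ as $b\to\infty$.

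Construct $u$ and $z$ as above, and compare $u$ with $\tilde u=z+U(t)f$ on $I=(-T,0)$. The error term of Lemma 1 is

$$h=U(t)[u(0)-z(0)-f]+\mathcal D[1_IF(z)]+\mathcal D[1_I(F(\tilde u)-F(z))].$$

By (17), Proposition 1(c) and (4),

$$\|h\|_X\lesssim\varepsilon+o_{V\to\infty}(1)+\eta_b^2(1+\|Q\|_2),$$

with an absolute constant and uniformly in $T$. Choose $b$ large, then $\varepsilon$ small, then $V$ large. Lemma 1 gives $\|u\|_{Y(-\infty,0)}<\infty$. By Lemma 2 with $k\le2$ and the Strichartz estimate, $U(-t)u(t)$ converges in $H^2$ as $t\to-\infty$. ∎

**Proof of Theorem 3.** Now $z$ is fixed, and constants may depend on it. We may assume that $\delta$ is small. For large $T$, statement (iv) and continuity of the flow give a neighbourhood in which $y=\tilde u-z$ satisfies $\|y(T)-S(T)\|_{H^1}<\delta^3$. Suppose that $d(y)\le\delta$ on $[T,T_*]$. We show that $d(y)\le\delta/2$ there, which proves the first assertion.

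Since $\|z\|_\infty\lesssim1/t$,

$$(i\partial_t+\Delta)y+F(y)=O_{L^2}(1/t).$$

It follows that $i\partial_ty+\gamma y=O(\delta+1/t)$ in $H^{-1}$. The centre of the nearby soliton therefore moves by at most 1 over each unit of $t$. Hence $\|y(t)\|_{L^2(|x|>2t)}\le2\delta$.

Next, for $t_0\ge T$, let $I=[t_0,t_0+t_0^{1/4}]\cap[T,T_*]$. Divide the annulus $4t_0\le|x|\le8t_0$ into at least $t_0^{2/3}$ rings of width at least $t_0^{1/3}$. As $y$ is bounded in $H^1$, one ring satisfies

$$\int_I\int_{\rm ring}(|y|^6+|y|^{10})\lesssim t_0^{-5/12}.$$

Let $\chi$ rise from 0 to 1 across this ring. Both $\chi F(y)-F(\chi y)$ and $[\Delta,\chi]y$ are $O(t_0^{-1/12})$ in $L^1(I;L^2)$. The Gagliardo–Nirenberg inequality gives $\|F(\chi y)\|_{4/3}\lesssim\|\chi y\|_4^3$. By the Strichartz estimate,

$$\|\chi y\|_{L^4(I\times\mathbb R^2)}\lesssim\delta+t_0^{-1/12}+\|\chi y\|_{L^4(I\times\mathbb R^2)}^3.$$

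By continuity, the left side is at most 1. An interval $[R,2R]$ is covered by $O(R^{3/4})$ such intervals. Hölder's inequality and a dyadic sum give

$$\int_T^{T_*}t^{-1}\|y(t)\|_{L^4(|x|>10t)}\,dt\lesssim T^{-1/16}.\tag{18}$$

Let $Z$ be $z$ or $\Delta z$. Then $|Z|\lesssim1/t$ everywhere. Since $V\ge10$, nonstationary phase gives $|Z|\lesssim t^{-2}$ on $|x|\le10t$. Therefore

$$\Big|\frac d{dt}\langle\tilde u,Z\rangle\Big|\le\int|F(\tilde u)||Z|\lesssim t^{-2}+t^{-1}\|y\|_{L^4(|x|>10t)}.$$

By (18), both inner products vary by $O(T^{-1/16})$.

Now expand $P(\tilde u-z)$ and $E(\tilde u-z)$. The quantities $P(\tilde u)$, $E(\tilde u)$, $\|z\|_2$ and $\|\nabla z\|_2$ are conserved. The cross terms are the two inner products just estimated. The potential energies of $y$ and $\tilde u$ differ by $O(\|z\|_4+\|z\|_6)=O(t^{-1/2})$. Thus (2) gives

$$d(y)^2\lesssim\delta^3+T^{-1/16},$$

so $d(y)\le\delta/2$ for small $\delta$ and large $T$.

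The last assertion holds because scattering as $t\to-\infty$ is an open condition in $H^1$, by the standard perturbation theory for (1) [9, Appendix A]. ∎

## V. Conclusions

We have proved that light condensates can be excited dynamically in the conservative cubic-quintic model. The simulation of Ref. [3] follows one condensate, holding a small part of the beam, over a finite distance. Our results cover condensates of every size and all propagation distances. The whole power of an arbitrary beam above the Townes value can be condensed, the field converges to an exact soliton plus a free wave, and the formation of a condensate survives small input noise. A condensate can also be made from radiation alone.

These are existence results for Eq. (1), and they do not determine the fate of the particular input simulated in Ref. [3]. The speckle is weak at the entrance, but it has large power and bandwidth and becomes intense where it crosses the beam. We have not estimated the smallest usable $V$ or the tolerance in Theorem 3. Whether the mechanism works within the paraxial range of a real medium, or with a catalyst of small total power, remains open.

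## References

[1] H. Michinel *et al.*, Phys. Rev. E **65**, 066604 (2002).

[2] E. L. Falcão-Filho *et al.*, Phys. Rev. Lett. **110**, 013901 (2013).

[3] D. Novoa, H. Michinel, D. Tommasini and A. V. Carpentier, arXiv:1002.5036.

[4] D. Novoa, H. Michinel and D. Tommasini, arXiv:1011.3676.

[5] M. O. D. Alotaibi, Y. O. A. Abughnheim, L. Al Sakkaf and U. Al Khawaja, arXiv:2602.07762.

[6] R. Carles and C. Sparber, arXiv:2002.05431.

[7] M. Lewin and S. Rota Nodari, arXiv:2006.02809.

[8] J. Ricaud, arXiv:2612.22830.

[9] B. Yang, L. Zhang and B. Liu, arXiv:2611.23741, and references therein.

[10] T. Duyckaerts and S. Roudenko, Rev. Mat. Iberoam. **26**, 1 (2010).

[11] A. H. Ardila and J. Murphy, arXiv:2208.08510.

[12] O. M. Kiselev and S. G. Glebov, arXiv:math-ph/0403038.

[13] S. Dutta, D. A. Steer and T. Vachaspati, Phys. Rev. Lett. **101**, 121601 (2008).

[14] A. Duca and V. Nersesyan, arXiv:2101.12103.

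[15] K. Beauchard and E. Pozzoli, arXiv:2410.02383.

[16] K. Beauchard, R. Carles and E. Pozzoli, arXiv:2510.14461; V. Nersesyan, arXiv:2611.29569.

[17] J. Bourgain, Commun. Math. Phys. **176**, 421 (1996).

[18] F. Merle, Commun. Math. Phys. **129**, 223 (1990); J. Bourgain and W. Wang, Ann. Scuola Norm. Sup. Pisa **25**, 197 (1997).

[19] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[20] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); Commun. Pure Appl. Math. **39**, 51 (1986).

[21] V. I. Bogachev, *Gaussian Measures* (AMS, 1998), Chap. 5.

[22] G. Carlier, A. Galichon and F. Santambrogio, SIAM J. Math. Anal. **41**, 2554 (2010).

[23] J. Moser, Trans. Am. Math. Soc. **120**, 286 (1965).

[24] T. Cazenave and F. B. Weissler, Commun. Math. Phys. **147**, 75 (1992).
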